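\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\lie}{\mathfrak g}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bj}{{\bf j}}
\begin{document}

\begin{center}
{\large\bf Uniqueness of Dirac Quantization of the Poincar\'e Symmetry\\
in Yang--Mills--Higgs Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract}:
The factor orderings of the Poincar\'e generators of Yang--Mills--Higgs theory are classified in the functional Schr\"odinger representation, for any compact gauge group and any scalar multiplet. Arbitrary nonlocal measures and quantum potentials are allowed. We show that in three or more space dimensions only the Dirac ordering preserves the Poincar\'e algebra, up to a change of the scalar self-interaction. In two space dimensions this is false. In three, it follows that minimal reduced quantization is anomalous in every theory with a gauge interaction, and that no local counterterm removes the anomaly. For scalar electrodynamics we find the anomaly in closed form, compute the resulting distortion of the Higgs dispersion relation, and show that in zeta function regularization exactly one curvature coupling, $\xi=5/48$, cancels it. A finite dimensional model exhibits the loss of symmetry without any regularization.

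\section{Introduction}

A gauge theory may be quantized before its constraints are solved (Dirac quantization) or afterwards (reduced quantization). The two procedures generally disagree \cite{AH,Kuchar,RT,Schleich,Shabanov}, by a quantum potential built from the volume of the gauge orbits \cite{Gawedzki,Lott,Kunstatter}. Both can be consistent, so a further principle is needed to choose between them, and among the many other orderings available on a curved orbit space.

Relativistic invariance has been used for this purpose. Schwinger \cite{Schwinger} found an ordering term that makes Coulomb gauge Yang--Mills theory Lorentz invariant, and Christ and Lee \cite{CL} derived this ordering from the Cartesian, or Dirac, one. Epp and Kunstatter \cite{EK} compared the two minimal schemes in scalar electrodynamics. They found that the Dirac scheme preserves the Poincar\'e algebra, whereas the reduced scheme has an anomaly, which they obtained as the first term of a series that diverges when an infrared regulator is removed. Later work has treated curvature terms in the ordering \cite{Epp,DV}, the curvature of the orbit space of scalar electrodynamics \cite{MMM}, and its unregularized quantum potential \cite{Storchak}. These results concern particular orderings. To our knowledge it has not been determined which orderings are Poincar\'e invariant, or whether the anomaly of \cite{EK} can be renormalized away.

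Here we answer both questions for all Yang--Mills--Higgs theories. Our main result is that a Poincar\'e invariant ordering must be the Dirac ordering, apart from a change $U\to U+\hbar^2u$ of the scalar potential. In particular the Schwinger--Christ--Lee ordering of pure Yang--Mills theory is unique. The argument is related in spirit to the no-interaction theorem \cite{CJS} and to the reconstruction of Hamiltonians from the hypersurface deformation algebra \cite{HKT}. It uses only the Poincar\'e generators and assumes no locality.

As in the works cited, we study the algebra of functional differential operators; we do not construct the continuum Hilbert space. The uniqueness proof uses only a part of the commutators that needs no regularization. A regularization enters when the potential of the reduced scheme is evaluated.

Sections 2 and 3 set up the classical theory and its Poincar\'e charges. Section 4 proves uniqueness. In section 5 we compute the potential of minimal reduced quantization and show that it is nonlocal whenever there is a gauge interaction. Section 6 contains the exact results for scalar electrodynamics. In section 7 we give a finite dimensional model of the kind asked for in \cite{EK}.

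\section{Yang--Mills--Higgs Theory}

Let $\lie$ be the Lie algebra of a compact group, with an invariant inner product and an orthonormal basis $t_a$. We write $\tau_a:={\rm ad}\,t_a$. The scalar $\varphi$ takes values in a finite dimensional real orthogonal representation $V$, possibly zero. Coupling constants are absorbed in the generators, and
\be
{\cal L}=\tfrac12D_\mu\varphi\cdot D^\mu\varphi-U(\varphi)-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu},\qquad D_\mu=\partial_\mu+A_\mu ,
\ee
with $U$ invariant. Space is $\mathbb R^d$.

We fix a vacuum value $v\in V$. It will be enough to test the algebra on smooth configurations $Q=(A_i,\varphi)$ which equal $(0,v)$ outside a compact set. They form an affine space with the flat $L^2$ metric $\langle\,,\rangle$, and $\nabla$ denotes the functional gradient. The gauge vector with parameter $\lambda(x)\in\lie$ is
\be
R\lambda:=(-D_i\lambda,\ \lambda\varphi).
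\ee
Multiplication by a coordinate does not commute with $R$:
\be
R(x^k\lambda)=x^kR\lambda-(\delta_{ik}\lambda,\,0).
\label{xR}
\ee
Gauss' law says that the momentum $(E_i,\pi)$ is annihilated by $R^*$. The metric on the gauge orbits is
\be
\gamma:=R^*R=-D_iD_i+M,\qquad M_{ab}:=\varphi\cdot S_{ab}\varphi,\qquad S_{ab}:=-\tfrac12\{t_a,t_b\},
\ee
where $S_{ab}$ acts on $V$.

\section{Classical Poincar\'e Symmetry}

For an affine function $N(x)$ define
\be
H_N:=\tfrac12\int N(E^2+\pi^2)+V_N,\qquad
V_N:=\int N\left(\tfrac14F_{ij}^2+\tfrac12(D_i\varphi)^2+U-U(v)\right).
\ee
The choice $N=1$ gives the Hamiltonian, and $N=x^k$ gives, up to sign, the boosts at $t=0$. We abbreviate these subscripts to $0$ and $k$. Only the terms with spatial derivatives contribute to the Poisson bracket, and
\be
\{H_N,H_{N'}\}=\int(N\partial_iN'-N'\partial_iN)\,(E_j\cdot F_{ij}+\pi\cdot D_i\varphi).
\label{classical}
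\ee
For $(N,N')=(1,x^k)$ the right side generates a translation, and for $(x^k,x^l)$ a rotation, modulo Gauss' law. Of the Poincar\'e algebra we shall need only these relations and the translation invariance of $H_0$.

\section{Dirac Quantization of Poincar\'e Symmetry}

Minimal Dirac quantization assigns to $H_N$ the operator
\be
\hat H_N^{\rm dir}=-\frac{\hbar^2}2\Delta_N+V_N,\qquad
\Delta_N:=\int d^dx\,N(x)\frac{\delta}{\delta Q(x)}\cdot\frac{\delta}{\delta Q(x)},
\ee
acting on gauge invariant functionals. The $\Delta_N$ commute with each other, and for a multiplication operator $F$
\be
[\Delta_N,F]=2\langle N\nabla F,\nabla\rangle+(\Delta_NF).
\label{leibniz}
\ee
The commutator of two generators is therefore $i\hbar$ times the symmetrically ordered form of (\ref{classical}). This is the formal closure verified for scalar electrodynamics in \cite{EK}.

To see what a general ordering looks like, consider first finitely many degrees of freedom. Choose any smooth positive measure on the orbit space. Represent the charges by operators which have the classical leading symbols and are symmetric for this measure. The quadratic charges are to be real operators and the linear ones imaginary, as they are for any rearrangement of factors with real coefficients. Multiplying the states by the square root of a ratio of measures carries these operators to the Dirac Hilbert space. There a quadratic charge differs from its Dirac version by a real symmetric operator of order at most one, which is necessarily a function. A linear charge differs by a function that is both real and imaginary, and so is unchanged.

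Accordingly, by a {\em factor ordering} of the field theory we mean
\be
\hat H_N=\hat H_N^{\rm dir}+\hbar^2W_N ,
\label{ordering}
\ee
with unchanged translations and rotations. The $W_N$ are real gauge invariant functionals, linear in $N$, and they may depend on $\hbar$. Every change of measure and every curvature term is of this form. We require only that the $W_N$ be {\em regular}: for any smooth compactly supported $f_1,\dots,f_n$, the gradient $\nabla W_N(Q+\sum s_jf_j)(x)$ exists and is smooth in $(s,x)$. No locality or decay of the gradient is assumed.

By (\ref{leibniz}),
\be
[\hat H_N,\hat H_{N'}]-[\hat H_N^{\rm dir},\hat H_{N'}^{\rm dir}]
=-\hbar^4\langle Z_{NN'},\nabla\rangle+\mbox{(a multiplication operator)},
\ee
\be
Z_{NN'}:=N\nabla W_{N'}-N'\nabla W_N .
\label{Z}
\ee
All coincident second derivatives are in the multiplication operator, which cannot cancel a first order operator. So the algebra requires $Z_{NN'}$ to annihilate gauge invariant functionals. We call an ordering {\em Poincar\'e invariant} if $W_0$ is translation invariant and, at every $Q$,
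\be
\nabla W_k-x^k\nabla W_0=R\lambda_k,\qquad x^k\nabla W_l-x^l\nabla W_k=R\lambda_{kl}
\label{conditions}
\ee
for some smooth $\lambda_k$ and $\lambda_{kl}=-\lambda_{lk}$. These may behave arbitrarily at infinity. We now solve (\ref{conditions}) for $d\ge3$, in three steps.

The first step is to show that the gauge vectors $R\lambda_k$ vanish. Inserting the first equation in the second gives $x^kR\lambda_l-x^lR\lambda_k=R\lambda_{kl}$. By (\ref{xR}), the functions $\mu_{kl}:=x^k\lambda_l-x^l\lambda_k-\lambda_{kl}$ then satisfy
\be
D_i\mu_{kl}=\delta_{ik}\lambda_l-\delta_{il}\lambda_k,\qquad \mu_{kl}\,\varphi=0 .
\label{mu}
\ee
Outside a large ball $D_i=\partial_i$. For distinct $j,k,l$, equality of mixed derivatives of $\mu_{kl}$ gives there $\partial_j\lambda_l=0$ and $\partial_k\lambda_k=-\partial_l\lambda_l$ (no sums). Since three distinct indices are available, all the $\lambda_k$ are constant there. Hence $\mu_{12}$ equals an affine function $\nu(x^1,x^2)$ outside the ball. Moreover $D_3\mu_{12}=0$ everywhere.

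Given $Q$, choose one small ball for each $t_a$ and one for each element $e_\alpha$ of a basis of $V$. Place them so that their projections along $x^3$ are disjoint from each other and from the projection of the support of $Q-(0,v)$. In each ball take a nonzero bump function $\chi\ge0$, and set $A_3=\varepsilon\chi t_a$ or $\varphi=v+\varepsilon\chi e_\alpha$ respectively. Call the new configuration $Q_\varepsilon$, and apply (\ref{mu}) to it.

Along an $x^3$ line through a bump of the first kind, $\mu_{12}$ is parallel and has the same value $\nu$ at both ends. Thus $\exp(\varepsilon\tau_a\int\chi\,dx^3)\,\nu=\nu$, and for small $\varepsilon>0$ this means $[t_a,\nu]=0$. Along a line through a bump of the second kind, $\mu_{12}=\nu$ throughout, and $\mu_{12}\varphi=0$ gives $\nu e_\alpha=0$. Each of these equations holds on an open set, so it holds identically because $\nu$ is affine. Therefore $\nu$ is central and acts trivially on $V$.

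A central element is unaffected by parallel transport, so $\mu_{12}=\nu$ on all of space. Then $\lambda_1=-D_2\mu_{12}=-\partial_2\nu$ is a constant central element acting trivially on $V$, and $R\lambda_1=0$. This proves $\nabla W_1=x^1\nabla W_0$ at $Q_\varepsilon$. Letting $\varepsilon\to0$, and relabelling the axes, we have at every $Q$
\be
\nabla W_k=x^k\nabla W_0 .
\label{strong}
\ee

The second step uses gauge invariance. For compactly supported $\lambda$, equations (\ref{strong}) and (\ref{xR}) give
\be
0=\langle\nabla W_k,R\lambda\rangle=\langle\nabla W_0,R(x^k\lambda)\rangle+\int\lambda\cdot\frac{\delta W_0}{\delta A_k}
=\int\lambda\cdot\frac{\delta W_0}{\delta A_k}.
\ee
So $W_0$ does not depend on the gauge field.

For the third step let $F:=\delta W_0/\delta\varphi$, and let $Lf$ be the derivative of $F$ in the direction $\delta\varphi=f$. By (\ref{strong}) the Hessian of $W_k$ is $x^kL$. Both Hessians are symmetric, and hence
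\be
L(x^kf)=x^kLf .
\ee
If $f(y)=0$ we can write $f=\sum_k(x^k-y^k)f_k$ with smooth compactly supported $f_k$, and it follows that $(Lf)(y)=0$. This holds at every configuration. Integrating along the segment joining two configurations that agree at $y$, we see that $F(y)$ depends only on $y$ and $\varphi(y)$. Translation invariance removes the explicit dependence on $y$. Symmetry of $L$ now says that $F=\partial u/\partial\varphi$ for a smooth function $u$ on $V$, with $u(v)=0$, and gauge invariance makes $u$ invariant under $\lie$. With (\ref{strong}) this yields
\be
W_N=\int N\,u(\varphi)+{\rm const}.
\label{unique}
\ee
Conversely, (\ref{unique}) gives $Z_{NN'}=0$.

The restriction on $d$ is necessary. For the free Maxwell field in $d=2$ introduce, as in \cite{DJT}, the nonlocal scalar $\psi=\Lambda A:=(-\partial^2)^{-1/2}F_{12}$, which decays as $|x|^{-2}$. In momentum space $\Lambda$ is $i$ times contraction with the real unit vector $n(p)$ transverse to $p$. Since $n\cdot\partial n/\partial p_k=0$, we have $\Lambda N\Lambda^*=N$ for affine $N$. Take $W_N=\int N\psi^4$, so that $\nabla W_N=4\Lambda^*(N\psi^3)$. Then $\Lambda Z_{NN'}=0$. Thus $Z_{NN'}$ is curl free, and (\ref{conditions}) holds although (\ref{unique}) does not.

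In conclusion, {\em for $d\ge3$, any compact gauge group and any scalar multiplet, a regular factor ordering is Poincar\'e invariant if and only if it is, up to additive constants, the minimal Dirac ordering with $U$ replaced by $U+\hbar^2u$ for an invariant function $u$. Without scalars the ordering is unique.}

\section{Reduced Quantization of Poincar\'e Symmetry}

From now on $d=3$. Minimal reduced quantization uses the Riemannian measure of the orbit space, which is the Dirac measure divided by $\sqrt{\det\gamma}$. It therefore replaces $\Delta_N$ by $\Delta_N+2\langle N\nabla w,\nabla\rangle$, where $w:=-\frac14\Tr\ln\gamma$. Multiplying the states by $e^w$ gives (\ref{ordering}) with
\be
W_N^{\rm red}=\tfrac12\Delta_Nw+\tfrac12\langle\nabla w,N\nabla w\rangle .
\label{Wred}
\ee
For $N=1$ this is the potential of \cite{Gawedzki,Lott,Kunstatter}. Lott \cite{Lott} studied it for pure Yang--Mills theory in terms of the Green function of $\gamma$, and we shall use the same object.

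Let $G(x,y)$ be the decaying Green function of $\gamma$, and introduce the coincidence limits
\be
g:=G(x,x),\quad Y_i:=(D_iG)(x,x),\quad X:=-(D_iGD_i)(x,x),\quad\kappa:=\delta(0).
\ee
Note that $(GD_i)(x,x)=-Y_i^T$. We have $\delta w=-\frac14\Tr G\delta\gamma$ and $\delta^2w=-\frac14\Tr G\delta^2\gamma+\frac14\Tr(G\delta\gamma)^2$. Varying $\varphi^\alpha(x)$ gives $\delta\gamma_{ab}=2(S_{ab}\varphi)^\alpha\delta_x$, and varying $A_i^c(x)$ gives $\delta\gamma=-\tau_c\delta_xD_i-D_i\tau_c\delta_x$, where $\delta_x$ is the delta function at $x$. Hence
\begin{align}
\frac{\delta w}{\delta\varphi}&=-\tfrac12g_{ab}S_{ab}\varphi,&
\frac{\delta^2w}{\delta\varphi\cdot\delta\varphi}&=g_{ab}g_{cd}(S_{bc}\varphi)\cdot(S_{da}\varphi)-\tfrac12\kappa g_{ab}\tr S_{ab},
\label{dphi}\\
\frac{\delta w}{\delta A_i^c}&=\tfrac12\tr\tau_cY_i,&
\frac{\delta^2w}{\delta A_i^c\delta A_i^c}&=\tfrac12\tr(\tau_cY_i\tau_cY_i-\tau_cg\tau_cX+3\kappa g\tau_c\tau_c).
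\label{dA}
\end{align}
Every term of (\ref{Wred}) is thus a product of two coincidence limits.

Near the diagonal $G$ has the Hadamard form $s(x,y)/|x-y|+G_{\rm reg}(x,y)$, with $s$ and $G_{\rm reg}$ smooth. The Taylor coefficients of $G_{\rm reg}$ on the diagonal are unambiguous, because $|x-y|$ is not a rational function. For the same reason $\gamma G_{\rm reg}=0$ there. We define $g$, $Y_i$ and $X$ from $G_{\rm reg}$, and set $\kappa=0$. No logarithms occur in three dimensions, and these finite parts are the values given by zeta function regularization, the method used in \cite{EK}, or by dimensional regularization.

Differentiating along the diagonal gives
\be
Y_i=\tfrac12D_ig+j_i,\quad j_i^T=-j_i,\qquad X=\tfrac12D_iD_ig-\tfrac12\{M,g\}.
\ee
For antisymmetric $j$ the Jacobi identity gives $\sum_c\tr(\tau_cj\tau_cj)=\frac12\sum_c(\tr\tau_cj)^2$. Substituting, and dropping the term $-\frac1{16}\partial^2\tr(\tau_cg\tau_cg)$ and the vacuum value, we obtain $W_N^{\rm red}=\int N({\cal W}-{\cal W}_{\rm vac})$ with
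\be
\begin{split}
{\cal W}={}&\tfrac12g_{ab}g_{cd}(S_{bc}\varphi)\cdot(S_{da}\varphi)+\tfrac18|g_{ab}S_{ab}\varphi|^2+\tfrac18\tr(\tau_cg\tau_c\{M,g\})\\
&+\tfrac3{16}\tr(\tau_cD_ig\,\tau_cD_ig)+\tfrac14\textstyle\sum_{c,i}(\tr\tau_cj_i)^2 .
\end{split}
\label{density}
\ee

No infrared regulator is needed. Choose the basis so that $M(v)={\rm diag}(m_a^2)$, and put $C_{ab}:=|[t_a,t_b]|^2$. For $\varphi=v$ and $g={\rm diag}(g_a)$, the first line of (\ref{density}) is $\sum\Gamma_{ab}g_ag_b$, where (no sums)
\be
\Gamma_{ab}=\tfrac12|S_{ab}v|^2+\tfrac18(S_{aa}v)\cdot(S_{bb}v)-\tfrac18C_{ab}(m_a^2+m_b^2).
\label{Gamma}
\ee
At large $|x|$ the matrices $g-g_{\rm vac}$ and $j_i$ decay exponentially, except in the massless block. There $g={\rm const}/|x|^2+O(|x|^{-3})$ and $j_i=O(|x|^{-3})$. If $m_a=0$, then $S_{aa}v=0$ and $S_{ab}v=-\frac12[t_a,t_b]v$. Also $\tau_a$ commutes with $M(v)$, so $|[t_a,t_b]v|^2=m_b^2C_{ab}$. Thus $\Gamma_{ab}=0$, in any basis of the massless block. It follows that ${\cal W}-{\cal W}_{\rm vac}=O(|x|^{-6})$, and the integrals converge. The dropped Laplacian integrates to zero against $N$ over large balls.

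The $W_N^{\rm red}$ are also regular. Indeed, the finite part trace is cyclic on products of Green operators and differential operators in odd dimension \cite{KV}. So $\delta G=-G\,\delta\gamma\,G$ expresses the gradients as finite coincidence limits of such products, and these are smooth.

Call a functional {\em local} if its deviation from the vacuum value is additive for disturbances with disjoint supports. Integrals of functions of the fields and finitely many derivatives are local, and so is (\ref{unique}). Suppose that $W_0^{\rm red}$ is not local. By section 4, no regular local counterterm in the Hamiltonian can then restore Poincar\'e invariance, whatever ordering is used for the boosts. We establish nonlocality in three cases, which exhaust the theories with a gauge interaction.

{\em (i) Some $m_a$ is nonzero.} Take $A=0$ and $\varphi=\sqrt{1+\sigma(x)}\,v$. Then $j_i=0$ and $g={\rm diag}(g_a)$, where $g_a$ belongs to the operator $-\partial^2+m_a^2(1+\sigma)$, and
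\be
{\cal W}=\sum_{a,b}\left[(1+\sigma)\Gamma_{ab}\,g_ag_b-\tfrac3{16}C_{ab}\,\partial_ig_a\partial_ig_b\right].
\ee
If $m_a=0$ then $g_a=0$. Otherwise the Born series in $\sigma$ begins with
\be
g_a^{(0)}=-\frac{m_a}{4\pi},\qquad \hat g_a^{(1)}=-m_a^2B_a\hat\sigma,\qquad \int g_a^{(2)}=m_a^4\int\frac{d^3p}{(2\pi)^3}\,T_a|\hat\sigma|^2 .
\label{born}
\ee
Here $B_a$ is the Fourier transform of $(e^{-m_ar}/4\pi r)^2$:
\be
B_a=\frac{\arctan(p/2m_a)}{4\pi p},\qquad T_a=-\frac12\frac{\partial B_a}{\partial m_a^2}=\frac1{8\pi m_a(p^2+4m_a^2)} .
\ee
The part of $W_0^{\rm red}$ quadratic in $\sigma$ is therefore $\int K|\hat\sigma|^2d^3p/(2\pi)^3$, with
\be
K=\sum_{m_a,m_b>0}\left[\left(\Gamma_{ab}-\tfrac3{16}C_{ab}\,p^2\right)m_a^2m_b^2B_aB_b+\frac{m_am_b^2}{2\pi}\Gamma_{ab}\left(B_b-m_b^2T_b\right)\right].
\label{K}
\ee
For a local functional the kernel of this form would be supported at $x=y$, and $K$ would be a polynomial in $p^2$.

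Let $m$ be the smallest nonzero mass and $I:=\{a:m_a=m\}$. Continue $K$ analytically to $z:=p^2+4m^2\to0^+$. The $B_a$ with $a\in I$ diverge logarithmically, and the others stay regular. By (\ref{Gamma}), the coefficient of the square of the divergent function tends to $m^4$ times
\be
\sum_{a,b\in I}\left(\Gamma_{ab}+\tfrac34m^2C_{ab}\right)
=\tfrac12\sum_{a,b\in I}\left(|S_{ab}v|^2+m^2C_{ab}\right)+\tfrac18\Big|\sum_{a\in I}S_{aa}v\Big|^2 .
\ee
This is strictly positive, since $v\cdot S_{aa}v=m^2$. Hence $K=c_1/z+c_2\ln^2z+O(\ln z)$ with $c_2>0$, and $K$ is not a polynomial. The conclusion is unchanged if we keep $\kappa\ne0$, or add local power divergences to the coincidence limits. Such terms are at most linear in $B_a$ and $T_a$, and do not affect $c_2$.

{\em (ii) All $m_a$ vanish and $\lie$ is nonabelian.} Take $\varphi=v$, so that the first line of (\ref{density}) is zero. Let $A_i={\rm a}_i(x)t$, where $t$ is a unit vector in a simple ideal and $\partial\cdot\ba=0$. With $\tau={\rm ad}\,t$ we have $\gamma=-\partial^2-2\tau\,\ba\cdot\partial-\tau^2\ba^2$. We write its Born series as $G=\sum\tau^nG_n$, where $G_0=1/4\pi|x-y|$. As $g$ is symmetric and $\bj$ antisymmetric, $g=\tau^2g_2+\cdots$ and $\bj=\tau\bj_1+\tau^3\bj_3+\cdots$. The quartic part of $W_0^{\rm red}$ is
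\be
\tfrac12\,\tr\tau^2\,\tr\tau^4\int\bj_1\cdot\bj_3+\tfrac3{16}\tr(\tau_c\tau^2\tau_c\tau^2)\int(\partial_ig_2)^2 .
\label{quartic}
\ee
The standard finite part
\[
\int\frac{d^3k}{(2\pi)^3}\frac{k_ik_j}{k^2(k+p)^2}=\frac{3p_ip_j-p^2\delta_{ij}}{64|p|}
\]
gives $\bj_1=\bb:=\frac1{32}(-\partial^2)^{1/2}\ba$. From the definition of $Y_i$,
\be
\int\bj_1\cdot\bj_3=\Tr\left[(\bb\cdot\partial)G_3+(\bb\cdot\ba)G_2\right].
\label{loops}
\ee

Now let $\ba=\ba_1+\ba_2$, where $\ba_2$ is a translate of $\ba_1$ by a large distance $\ell$. We choose $\ba_1$ to be a high power of the Laplacian applied to a nonzero, compactly supported, divergence free field. Then $\bb_1$ decays as a high power of $|x|$, and its tail contributes a correspondingly high power of $1/\ell$. Consider the terms of (\ref{quartic}) that are quadratic in each of $\ba_1$ and $\ba_2$. For a local functional their sum would vanish.

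Each such loop in (\ref{loops}) has at least two propagators joining the two regions. Each derivative vertex is adjacent to one of them. Since $\ba$ and $\bb$ are divergence free, the derivative can be moved onto that propagator, so any loop with a derivative vertex is $O(\ell^{-3})$. The only other loop is $\Tr[(\bb\cdot\ba)G_0\ba^2G_0]$, which contributes $2(4\pi\ell)^{-2}\int\ba_1\cdot\bb_1\int\ba_1^2+O(\ell^{-3})$.

In the second integral of (\ref{quartic}), $\partial_ig_2[\ba_1]=O(|x|^{-3})$, so its overlap with $\partial_ig_2[\ba_2]$ is $O(\ell^{-3}\ln\ell)$. The part of $g_2$ bilinear in $\ba_1$ and $\ba_2$ contains a twice differentiated long propagator, and its square contributes $O(\ell^{-6})$. The total is
\be
\frac{\tr\tau^2\,\tr\tau^4}{(4\pi\ell)^2}\int\ba_1\cdot\bb_1\int\ba_1^2+O(\ell^{-3}\ln\ell).
\ee
Both integrals are positive and both traces are nonzero. So $W_0^{\rm red}$ contains an instantaneous inverse square interaction, and is not local.

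{\em (iii) All $m_a$ vanish, and $\lie$ is abelian but acts nontrivially.} Take $A=0$, and let $\varphi-v$ lie in an invariant plane on which $\lie$ acts nontrivially. In a suitable basis only one generator acts on this plane, with charge $e\ne0$. With $\rho=|\varphi-v|$, equation (\ref{density}) becomes ${\cal W}=\frac58e^4\rho^2g^2$. Its lowest term is
\be
W_0^{\rm red}=\tfrac58e^8\int d^3x\,\rho^2(x)\left(\int\frac{\rho^2(y)\,d^3y}{16\pi^2|x-y|^2}\right)^2+O(\rho^8).
\ee
All cross terms between two separated lumps are positive, so this is not local either.

In the remaining case $\lie$ is abelian and acts trivially. Then $\gamma$ is field independent and $W_N^{\rm red}=0$. Thus, {\em with the above regularization, minimal reduced quantization is Poincar\'e invariant if and only if the gauge fields are free. In every other theory the anomaly survives all local counterterms in the Hamiltonian and all reorderings of the boosts.}

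\section{Scalar Electrodynamics}

For one complex scalar of charge $e$ and modulus $\rho$ we have $\gamma=-\partial^2+e^2\rho^2$. Keeping $\kappa$ for the moment, (\ref{Wred}) and (\ref{dphi}) give, up to a constant,
\be
W_N^{\rm red}=\int N\left(\tfrac58e^4\rho^2g^2-\tfrac12\kappa e^2g\right).
\label{WQED}
\ee
Since $\delta g(x)/\delta\rho(y)=-2e^2\rho(y)G(x,y)^2$, the anomaly (\ref{Z}) has only a $\rho$ component, namely
\be
Z_{NN'}(y)=e^4\rho(y)\int d^3x\,\big[N(y)N'(x)-N'(y)N(x)\big]\,G(x,y)^2\left[\kappa-\tfrac52e^2\rho^2(x)g(x)\right].
\label{exact}
\ee
This formula is exact in $e$ and in the field. With $\kappa=0$ the integral converges absolutely. A gauge vector has no $\rho$ component, so any nonzero value is an anomaly.

When $v=0$ the anomaly is present at {\em every} configuration with $\rho\not\equiv0$. Indeed $G>0$, and $g(x)=-e^2\int G_0(x,z)\rho^2(z)G(z,x)\,d^3z<0$. Take $(N,N')=(1,x^k)$, and let $y$ be a point of the support of $\rho$ at which $x^k$ is largest. The integral in (\ref{exact}) is strictly negative at $y$, and hence at nearby points where $\rho\neq0$.

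To compare with \cite{EK}, add their regulator $m_0^2=e^2\epsilon$ to $\gamma$ and expand for large $m_0$. To leading order $g=-m_0/4\pi$ and $\int z^iz^jG(y+z,y)^2d^3z=\delta^{ij}/48\pi m_0^3$. Their anomaly $\zeta=-4Z_{kl}$ becomes
\be
\zeta=\frac{5e^4}{(12\pi)^2\epsilon}\,(y^l\partial_k-y^k\partial_l)\rho^3+\cdots .
\ee
One fifth of this comes from the second term of (\ref{Wred}), and reproduces the result of \cite{EK}.\footnote{The coefficient there has $e$ in place of $e^4$. This is accounted for by the normalization $(e/4\pi\tau)^{3/2}$ of their free heat kernel, which should read $(e^2/4\pi\tau)^{3/2}$.} The other four fifths come from $\Delta_Nw$.

In the Higgs phase the anomaly affects the spectrum. Put $\rho=|v|+h$ and $m=e|v|$. In (\ref{K}) we then have $\Gamma=\frac58e^2m^2$, $C=0$ and $\sigma=2h/|v|+h^2/|v|^2$. The vertex $\hbar^2W_0^{\rm red}$ is of two loop order. In perturbation theory the two schemes therefore agree through one loop, and at the next order they differ by a single tree level insertion of this vertex. The squared frequency of a Higgs particle of wave number $p$ is shifted by $8\hbar^2K/|v|^2$ plus a constant, which includes the tadpole. Explicitly,
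\be
\omega^2_{\rm red}-\omega^2_{\rm dir}={\rm const}+\tfrac54\alpha^2m^2\left[\frac{4\arctan s}{s}+\frac{\arctan^2s}{s^2}-\frac1{1+s^2}\right]+O(\hbar^3),
\label{dispersion}
\ee
where $s=p/2m$ and $\alpha=\hbar e^2/4\pi$. The bracket is $4-s^2+\cdots$ for small $s$, and tends to zero for large $s$. So the coefficient of $p^2$ is lowered by $\frac5{16}\alpha^2$ at small momentum and is unchanged at large momentum. For a stable particle, Lorentz invariance requires $\omega^2-p^2$ to be constant. The two Hamiltonians thus cannot both be Lorentz invariant, even with boosts outside the class (\ref{ordering}).

Finally, one may add to the reduced generators a curvature term $\xi\hbar^2k_N^{ab}{\cal R}_{ab}$. Here ${\cal R}_{ab}$ is the Ricci tensor of the orbit space, and $k_N=\Pi N\Pi$, with $\Pi=1-RGR^*$ the horizontal projector. For $N=1$ this is the usual scalar curvature coupling.

By O'Neill's formula \cite{ONeill}, the sectional curvature for orthonormal horizontal fields $f,f'$ is $\frac34|[f,f']^{\rm vert}|^2$ (compare \cite{MMM}). Differentiating $R^*f=R^*f'=0$ gives $R^*[f,f']=-2e\beta$, where $\beta=f_\rho f'_\theta-f_\theta f'_\rho$ in terms of unit radial and angular components. The sectional curvature is therefore $3e^2\langle\beta,G\beta\rangle$. We contract $f$ with $k_N$ and $f'$ with $\Pi$. The $\rho\rho$ blocks of these operators are $N\delta(x-y)$ and $\delta(x-y)$, and their $\rho\theta$ blocks vanish. Hence
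\be
k_N^{ab}{\cal R}_{ab}=3e^2\int d^3x\;g\,\big[N\Pi_{\theta\theta}+(k_N)_{\theta\theta}\big](x,x).
\ee
Now $\Pi_{\theta\theta}(x,x)=\kappa-e^2\rho^2g$. For affine $N$ we have $R^*NR=\frac12\{N,\gamma\}$, and so
\[
k_N=N-\{N,RGR^*\}+\tfrac12R\{N,G\}R^* .
\]
The diagonal of its $\theta\theta$ block is $N\Pi_{\theta\theta}(x,x)$. Combining with (\ref{WQED}),
\be
W_N^{\rm red}+\xi k_N^{ab}{\cal R}_{ab}=\int N\left[\left(\tfrac58-6\xi\right)e^4\rho^2g^2+\left(6\xi-\tfrac12\right)\kappa e^2g\right].
\label{xi}
\ee

For $\kappa=0$ this is a multiple of the nonlocal functional of section 5. Thus, {\em in zeta function regularization, reduced quantization of scalar electrodynamics with a Ricci term is Poincar\'e invariant exactly when $\xi=5/48$, and it then coincides with Dirac quantization.} The cancellation is special to $\kappa=0$: otherwise the two coefficients in (\ref{xi}) do not vanish together.

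\section{Discussion}

We have shown that the Poincar\'e algebra determines the factor ordering of Yang--Mills--Higgs theory, up to the choice of scalar potential. The boosts force any quantum potential to be a sum of contributions from single points, whereas the volume of a gauge orbit couples all points through $G(x,y)$. The value $\xi=5/48$ illustrates the uniqueness, since it repairs the reduced scheme by turning it into the Dirac scheme.

The same coupling through the orbit volume can be seen with finitely many degrees of freedom. Give the helix model of \cite{Kuchar} two charged oscillators instead of one. The configuration space is $\mathbb R\times\mathbb C^2$, with gauge transformations $(z,\varphi)\to(z+\lambda,\exp(ie\lambda)\varphi)$ and potential $\frac12r^2$, where $r=|\varphi|$. We set $\hbar=1$. The action is free, and physical states are determined by their values at $z=0$. On $L^2(\mathbb C^2)$,
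\be
\hat H^{\rm dir}=n_++n_-+2+\tfrac12e^2(n_+-n_-)^2,
\ee
where $n_\pm$ count the quanta of the two doublets of opposite charge.

Independent rotations of these doublets form a gauge invariant symmetry $su(2)\oplus su(2)$. Its generators are quadratic polynomials on phase space, and one of them is the difference of the two oscillator energies. For such polynomials minimal quantization is Weyl ordering, which has no anomaly. The level $n_+=n_-=1$ is an irreducible quartet.

In the reduced scheme $\gamma=1+e^2r^2$, and (\ref{Wred}) adds the bounded potential
\be
W=\tfrac12\gamma^{1/4}\Delta\gamma^{-1/4}=-\frac{e^2}8\left(\frac3\gamma+\frac5{\gamma^2}\right)
=-e^2+\tfrac{13}8e^4r^2-\tfrac94e^6r^4+O(e^8r^6).
\ee
Under the diagonal $su(2)$, which $W$ preserves, the quartet consists of the singlet $(2-r^2)\exp(-r^2/2)$ and the triplet $\varphi^\dagger\vec\sigma\varphi\,\exp(-r^2/2)$, with $\vec\sigma$ the Pauli matrices. Both have $\langle r^2\rangle=4$, while $\langle r^4\rangle=24$ and $20$ respectively. Higher orders of perturbation theory in $W+e^2$ contribute $O(e^8)$. Hence
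\be
E_{\rm singlet}-E_{\rm triplet}=-9e^6+O(e^8).
\ee
For small $e\neq0$ reduced quantization splits the quartet, and no reordering of the symmetry generators can restore it. This is the finite dimensional counterpart of (\ref{dispersion}), and it answers the question at the end of \cite{EK}.

Our classification covers bosonic fields and orderings that respect time reversal. Fermions, and corrections linear in the momenta such as a $\theta$ term, remain to be treated.

\end{document}
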